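\documentclass[12pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\del}}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\tX}{\widetilde X}

\title[Aspherical pluriclosed manifolds]{Aspherical pluriclosed manifolds and nilpotent extensions of projective groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study compact aspherical pluriclosed manifolds, with no invariance assumption on the complex structure, whose fundamental group satisfies the strong Novikov conjecture. If the amenable radical of this group lies in a term of the upper central series, we show that the manifold is bimeromorphic to a fibre space over a projective manifold, and that the fundamental group of the general fibre maps into the radical. If the radical is trivial, the manifold is projective with ample canonical bundle. In particular, the product of a nilmanifold and a compact locally symmetric space of non-compact type can be pluriclosed only if the symmetric space is Hermitian.
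\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n\geq 1$. We say that $X$ is {\em pluriclosed} (or {\em SKT}) if it carries a Hermitian metric whose fundamental form $\omega$ satisfies
\begin{equation}\label{SKT}
\del\delbar\omega=0\,.
\end{equation}
Equivalently, the torsion $3$-form of the Bismut connection is closed \cite{bismut}. Every compact complex surface is pluriclosed, and the pluriclosed flow \cite{streets-tian} was introduced in the hope of a geometrization of such manifolds. A basic problem is to understand which manifolds can underlie a pluriclosed structure in higher dimensions.

Much is known for invariant complex structures on quotients of Lie groups. Six-dimensional nilmanifolds were classified in \cite{FPS}. Fino, Tardini and Vezzoni \cite{FTV} proved that a unimodular Lie algebra with an abelian complex structure and a pluriclosed inner product is $2$-step nilpotent, so that the associated nilmanifolds are holomorphic torus bundles over tori. Arroyo and Nicolini \cite{AN} then obtained the $2$-step property for every pluriclosed nilmanifold with an invariant complex structure. In these examples a {\em central} subgroup of the fundamental group is carried by the fibres of a holomorphic map onto a K\"ahler manifold. The same happens for aspherical non-K\"ahler elliptic surfaces.

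Far less is known when the complex structure is arbitrary. For $n=3$, condition \eqref{SKT} is the astheno-K\"ahler condition, and the harmonic map methods of Jost and Yau \cite{jost-yau} apply. For $n\geq4$ their Bochner formula requires $\del\delbar\omega^{n-2}=0$, which is a different condition. Orthogonal complex structures on flat tori have been treated recently in \cite{WYZ}.

\smallskip

In this paper we show that the picture of a nilpotent fibre over a K\"ahler base is forced by the topology, in every dimension and without any homogeneity. Recall that $X$ is {\em aspherical} if its universal cover $\tX$ is contractible. The {\em amenable radical} $R$ of $\Gamma=\pi_1(X)$ is its largest amenable normal subgroup. We denote by $Z_c(\Gamma)$ the terms of the upper central series.

We say that $\Gamma$ satisfies the {\em strong Novikov conjecture} if the assembly map $K_0(B\Gamma)\otimes\mathbb Q\to K_0(C^*_r\Gamma)\otimes\mathbb Q$ is injective. This holds for fundamental groups of closed nonpositively curved manifolds \cite{kasparov} and for exact groups \cite{higson,ozawa}. Exact groups include the amenable, hyperbolic and linear ones \cite{GHW}, and they are closed under extensions \cite{KW}.

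\medskip

The main result is the following.

\begin{theorem}\label{main}
Let $X$ be a compact aspherical pluriclosed manifold whose fundamental group $\Gamma$ satisfies the strong Novikov conjecture. Assume that $R\subset Z_c(\Gamma)$ for some $c$. Then there are a smooth modification $X'\to X$, a projective manifold $W$ and a surjective holomorphic map with connected fibres
$$
g\colon X'\to W
$$
such that the image in $\Gamma$ of the fundamental group of the general fibre is contained in $R$.

If moreover $\Gamma/R$ is torsion-free, then $\Gamma\to\Gamma/R$ factors through $\pi_1(W)$. In particular, $\Gamma$ is then an extension of a projective group by a nilpotent group.
\end{theorem}

When the radical is trivial the fibres reduce to points.

\begin{theorem}\label{main2}
Let $X$ be a compact aspherical pluriclosed manifold whose fundamental group satisfies the strong Novikov conjecture and has no non-trivial amenable normal subgroup. Then $X$ is projective and $K_X$ is ample.
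\end{theorem}

Thus, under the Novikov hypothesis, the fundamental group of a non-K\"ahler aspherical pluriclosed manifold has an infinite amenable normal subgroup. By \cite{cheeger-gromov}, the Euler characteristic and all the $L^2$-Betti numbers of such a manifold vanish. The next consequences are unconditional.

\begin{cor}\label{maincor}
Let $X$ be a compact pluriclosed manifold.
\begin{enumerate}
\item If $X$ is homotopy equivalent to a closed nonpositively curved manifold without Euclidean de Rham factor, then $X$ is projective and $K_X$ is ample.
\item Let $M$ be a closed locally symmetric space of non-compact type. Suppose that $X$ is homotopy equivalent to an iterated principal circle bundle over $M$, for instance to the product of $M$ and a nilmanifold. Then the universal cover of $M$ is Hermitian symmetric, and the algebraic dimension of $X$ is at least $\frac12\dim_{\mathbb R}M$.
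\end{enumerate}
Moreover, a closed locally symmetric space of nonpositive curvature has a finite cover admitting a pluriclosed structure if and only if its universal cover is Hermitian symmetric.
\end{cor}

Theorem \ref{main} is vacuous when $\Gamma$ itself is nilpotent. We do not prove that the $2$-step theorem of \cite{FTV,AN} extends to non-invariant complex structures; see Remark \ref{final}.

\smallskip

The proof starts from a Dirac operator on $(\bullet,0)$-forms whose kernel consists of holomorphic objects. The identity behind this is a special case of Cavalcanti's Hodge theory \cite{cavalcanti} and is related to Bismut's Lichnerowicz formula \cite{bismut}; we give a direct proof. Higher index theory, used as in the study of positive scalar curvature \cite{rosenberg}, then yields holomorphic forms with coefficients in a tempered representation. Passing to limits of Hilbert coefficients is an idea of Mok \cite{mok}. These forms define a transversally K\"ahler foliation, whose holonomy we control by an argument going back to Carri\`ere--Ghys and Breuillard--Gelander \cite{BG}. Finally, we use Poincar\'e series as in the work of Gromov \cite{gromov} and Koll\'ar \cite{kollar}.

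For K\"ahler manifolds, Theorem \ref{main2} is closely related to Campana's abelianity conjecture, a proof of which is announced in \cite{openai}. We do not use it, and our contribution concerns the case where $X$ is not known to be K\"ahler.

\section{Proof of Theorem \ref{main}}

Let $(\pi,\HH)$ be a unitary representation of $\Gamma$. A {\em form with values in $\HH$} is an equivariant $\HH$-valued form on $\tX$, that is, a form on $X$ with values in the associated flat bundle. On such forms we set
$$
D=d+i\,\del\omega\wedge\,\cdot\,.
$$
Condition \eqref{SKT} gives $D^2=0$.

Write $\omega=i\sum\theta^j\wedge\bar\theta^j$ with $\{\theta^j\}$ orthonormal, and let $\iota_j$ be the contraction with the $(1,0)$-vector dual to $\theta^j$. Define $\tau\colon\Lambda^{\bullet,1}\to\Lambda^{\bullet,0}$ by $\tau(\bar\theta^j\wedge\xi)=\iota_j\xi$. For a sum $\psi$ of forms of type $(p,0)$, put
$$
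A\psi=\delbar\psi+i\,\del\omega\wedge\psi\,,\qquad B\psi=\del\psi+\tau A\psi\,.
$$
Thus $D\psi=\del\psi+A\psi$, with $\del\psi\in\Lambda^{\bullet,0}$ and $A\psi\in\Lambda^{\bullet,1}$. Finally, let $b\mapsto b^t$ be the anti-automorphism reversing the order of wedge products, and set
$$
\{a,b\}=a\wedge\bar b^{\,t}\wedge e^{i\omega}\,,\qquad (a,b)=i^{-n}\int_X\{a,b\}\,,
$$
where the coefficients are paired by the inner product of $\HH$.

\begin{lemma}\label{dirac}
If $a,b$ have pure parity, then $(Da,b)=\pm(a,Db)$. If $\psi\in\Lambda^{\bullet,0}$ has pure parity, then $(\psi,\psi)=\pm\|\psi\|^2$ and
\begin{equation}\label{key}
\|B\psi\|=\|A\psi\|\,.
\end{equation}
The operator $B$ is odd and formally skew-adjoint, and it differs from $\del-\del^*$ by a term of order zero.
\end{lemma}

\begin{proof}
We have $(db)^t=(-1)^{|b|}d(b^t)$ and $(\delbar\omega)^t=-\delbar\omega$. The Leibniz rule then gives
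\begin{equation}\label{stokes}
d\{a,b\}=\{Da,b\}+(-1)^{|a|+|b|}\{a,Db\}\,,
\end{equation}
which proves the first assertion.

We claim that, for $\chi=\chi_0+\chi_1\in\Lambda^{\bullet,0}\oplus\Lambda^{\bullet,1}$ of parity $\epsilon$, the top degree part of $\{\chi,\chi\}$ is
\begin{equation}\label{point}
(-1)^\epsilon\, i^n\left(|\chi_0+\tau\chi_1|^2-|\chi_1|^2\right)\frac{\omega^n}{n!}\,.
\end{equation}
Put $x_j=\bar\theta^j\wedge\theta^j$, so that $e^{i\omega}=\prod(1+x_j)$ and $x_1\cdots x_n=i^n\omega^n/n!$. We express the pairings as multiples of $x_1\cdots x_n$. The space $\Lambda^{\bullet,0}\oplus\Lambda^{\bullet,1}$ is the sum of the following blocks, and a comparison of indices shows that distinct blocks pair to zero.
\begin{itemize}
\item The lines spanned by $\bar\theta^j\wedge\theta^I$, with $j\notin I$. Here $\tau$ vanishes, and the generator pairs with itself to $(-1)^{|I|}=-(-1)^\epsilon$.
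\item For each $I$, the span of $\theta^I$ and of the forms $x_j\theta^I$ with $j\notin I$. Here $\tau(x_j\theta^I)=\theta^I$. All pairings between these generators equal $(-1)^{|I|}$, except that each $x_j\theta^I$ is isotropic. Hence $c_0\theta^I+\sum c_jx_j\theta^I$ pairs with itself to $(-1)^{|I|}(|c_0+\sum c_j|^2-\sum|c_j|^2)$.
\end{itemize}
This proves \eqref{point}, and in particular $(\psi,\psi)=\pm\|\psi\|^2$. Applying \eqref{point} to $\chi=D\psi$, we get
$$
\|B\psi\|^2-\|A\psi\|^2=\pm(D\psi,D\psi)=\pm(\psi,D^2\psi)=0\,.
$$
If $a,b\in\Lambda^{\bullet,0}$ are respectively even and odd, polarizing \eqref{point} gives $(Da,b)=-\langle Ba,b\rangle$ and $(a,Db)=\langle a,Bb\rangle$. So $B$ is skew-adjoint by \eqref{stokes}. Finally, $B(f\psi)-fB\psi=\del f\wedge\psi+\tau(\delbar f\wedge\psi)$, which is the symbol of $\del-\del^*$.
\end{proof}

A unitary representation $\pi$ is {\em tempered} if $\|\pi(a)\|\leq\|\lambda(a)\|$ for all $a\in\C\Gamma$, where $\lambda$ is the regular representation. This property passes to subrepresentations, to restrictions to subgroups, and to tensor products with arbitrary unitary representations. A group having a tempered representation with a non-zero invariant vector is amenable. For these facts see \cite[Appendices F and G]{BHV}.

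For the rest of this section, $X$ is aspherical and pluriclosed, and $\Gamma$ satisfies the strong Novikov conjecture.

\begin{prop}\label{section}
There are a tempered representation $\HH$ of $\Gamma$, trivial on every $Z_c(\Gamma)$, and a non-zero holomorphic $p$-form with values in $\HH$, for some $p$.
\end{prop}

\begin{proof}
By Lemma \ref{dirac}, $iB$ represents the Dolbeault class of the conjugate complex manifold in $K_0(X)=K_0(B\Gamma)$. The top component of the Chern character of this class is $\pm[X]$, so the class is rationally non-zero. Hence its index in $K_0(C^*_r\Gamma)$ is non-zero. This index vanishes when the lift of $iB$ to $L^2(\tX)$ is invertible \cite{rosenberg}. Therefore $0$ lies in the spectrum of that lift.

Choose unit vectors $\psi_j\in L^2(\tX,\Lambda^{\bullet,0})$, all of the same parity, with spectrum in $[-1/j,1/j]$. Then $\|B^l\psi_j\|\leq j^{-l}$ for every $l$. The translates of $\psi_j$ define a form
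$$
s_j=\big((\gamma^{-1})^*\psi_j\big)_{\gamma\in\Gamma}
$$
with values in $\ell^2\Gamma$ and of norm $1$ on $X$. Summing the local elliptic estimates over $\Gamma$, we see that each derivative of $s_j$ is bounded independently of $j$, and that $Bs_j\to0$ uniformly.

Let $\HH$ be a Hilbert ultrapower of $\ell^2\Gamma$; it is tempered. The sequence $(s_j)$ defines a smooth form $s$ with values in $\HH$, with $\|s\|=1$ and $Bs=0$. By \eqref{key} we have $As=0$. Hence $\del s=0$ and $Ds=0$.

We show by induction on $c$ that $s$ takes values in the vectors fixed by $Z_c=Z_c(\Gamma)$. Replacing $\HH$ by this subrepresentation, we may assume that $Z_c$ acts trivially. Let $z\in Z_{c+1}$. Then $\pi(z)$ commutes with $\pi(\Gamma)$. For $\delta>0$, let $\HH_\delta$ be the spectral subspace on which $|\pi(z)-1|\geq\delta$, and let $s_\delta$ be the projection of $s$ to it.

The element $z$ acts nilpotently on the nilpotent group $Z_c$, and hence unipotently on each $H_b(Z_c,\mathbb Z)$ \cite[Chapter II]{HMR}. It follows that $z-1$ is invertible on
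$$
H^b(Z_c,\HH_\delta)={\rm Hom}(H_b(Z_c,\mathbb Z),\HH_\delta)\,.
$$
The subgroup $\langle z,Z_c\rangle$ is normal in $\Gamma$ and is cyclic modulo $Z_c$. Two applications of the Hochschild--Serre spectral sequence give first $H^\bullet(\langle z,Z_c\rangle,\HH_\delta)=0$ and then $H^\bullet(\Gamma,\HH_\delta)=0$.

Since $X$ is aspherical, $d$ is exact on forms with values in $\HH_\delta$. So is $D$, as one sees by repeatedly removing the component of lowest degree of a $D$-closed form. Thus $s_\delta=Du$ for some $u$, and
$$
\|s_\delta\|^2=\pm(Du,s_\delta)=\pm(u,Ds_\delta)=0\,.
$$
As $\delta$ is arbitrary, $\pi(z)s=s$, which completes the induction.

The non-zero component of $s$ of lowest degree is holomorphic, because $As=0$.
\end{proof}

\begin{cor}\label{line}
There are a line bundle $L$ on $X$ which is a subsheaf of a tensor power of $\Omega^1_X$, a separable tempered representation $\HH$ trivial on every $Z_c(\Gamma)$, and a non-zero equivariant holomorphic section $t$ of $L\otimes\HH$ over $\tX$.
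\end{cor}

\begin{proof}
View the form of Proposition \ref{section} as a map $\Lambda^pT\tX\to\HH$, and let $r$ be its generic rank. Its $r$-th exterior power $t$ is a section of $\Lambda^r\Omega^p\otimes\Lambda^r\HH$ of generic rank one. The coefficients $\langle t,v\rangle$, for $v\in\Lambda^r\HH$, generate a $\Gamma$-invariant coherent subsheaf of rank one of $\Lambda^r\Omega^p$. Its saturation descends to a line bundle $L$ on $X$, and $t$ is a section of $L\otimes\Lambda^r\HH$. We replace $\HH$ by the closed span of the values of $t$.
\end{proof}

Away from its zeros, $t$ defines an equivariant holomorphic map $\Phi=[t]$ to the space $\mathbb P(\HH)$ of lines, with $\Phi^*\mathcal O(1)=L$. Let $k$ be the generic rank of $\Phi$. Let $\tX^\circ$ be the set where $t\neq0$ and $d\Phi$ has rank $k$. It is the complement of a proper invariant analytic subset, hence it is connected.

Near each $x\in\tX^\circ$, the map $\Phi$ is a submersion onto a $k$-dimensional complex submanifold of $\mathbb P(\HH)$. We denote by $q(x)$ the germ of this submanifold at $\Phi(x)$, and by $Y$ the set of all these germs, with the usual topology on germs. The identity theorem shows that $Y$ is Hausdorff. So $Y$ is a connected complex manifold, and
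$$
\Phi=\iota\circ q\,,
$$
where $q\colon\tX^\circ\to Y$ is a surjective submersion and $\iota\colon Y\to\mathbb P(\HH)$ is an immersion. We give $Y$ the pull-back of the Fubini--Study metric, which need not be complete. The group $\Gamma$ acts on $Y$ by holomorphic isometries, and $q$ is equivariant.

The isometry group of a connected Riemannian manifold is a Lie group acting properly \cite{KN}. Let $G$ be the closure of the image of $\Gamma$ in ${\rm Isom}(Y)$. Let $N\triangleleft\Gamma$ be the preimage of the identity component $G^0$. Since $G^0$ is open in $G$, the image of $N$ is dense in $G^0$.

\begin{prop}\label{holonomy}
The group $G^0$ is solvable and $N$ is amenable. If $R\subset Z_c(\Gamma)$ for some $c$, then $Q=\Gamma/R$ acts faithfully and properly discontinuously on $Y$.
\end{prop}

\begin{proof}
Fix $y\in Y$ and a unit vector $v$ on the line $\iota(y)$. The representation $\pi\otimes\bar\pi$ is tempered, and the kernel of $\Gamma\to G$ fixes $v\otimes\bar v$. Hence this kernel is amenable, and $N$ is amenable as soon as $G^0$ is solvable.

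Suppose that $G^0$ is not solvable, and let $S\neq1$ be its quotient by its solvable radical. By \cite[Theorem 1.1]{BG}, a dense subgroup of a connected semisimple Lie group contains two elements generating a dense free subgroup. So there are $a,b\in N$ generating a free group $F_2$ which maps injectively and densely to $S$.

By Auslander's theorem \cite[Theorem 8.24]{raghunathan}, the closure of the image in $S$ of a discrete subgroup of $G^0$ has solvable identity component. Thus $F_2$ is not discrete in $G^0$, and there are $g_j\in F_2\setminus\{1\}$ tending to $1$ in $G^0$.

Centralizers of non-trivial elements of $F_2$ are cyclic and malnormal. Hence one of $ag_ja^{-1}$ and $bg_jb^{-1}$ does not commute with $g_j$; call it $h_j$. Then $g_j$ and $h_j$ freely generate a free group, and $h_j\to1$ as well. Both elements move $v\otimes\bar v$ by an amount tending to zero, so
$$
\|(\pi\otimes\bar\pi)(g_j+g_j^{-1}+h_j+h_j^{-1})\|\longrightarrow4\,.
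$$
By Kesten's theorem the corresponding norm in the regular representation is $2\sqrt3$. This contradicts temperedness.

We have shown that $N\subset R$. If $R\subset Z_c(\Gamma)$, then $R$ acts trivially on $\HH$, and hence on $Y$. Thus $N=R$ is the kernel of the action, and $G^0$ is trivial. So $G=Q$ is discrete and acts properly.
\end{proof}

The next lemma provides $L^2$ sections on $Y$, despite the lack of completeness.

\begin{lemma}\label{L2}
Assume $k\geq1$ and put $m=k+1$. There is a non-zero square integrable holomorphic section $\sigma$ of $K_Y\otimes\iota^*\mathcal O(m)$ on $Y$. Its pull-back $q^*\sigma$ extends to a holomorphic section of $\Omega^k\otimes L^m$ on $\tX$.
\end{lemma}

\begin{proof}
Let $t_0,t_1,\dots$ be the coordinates in an orthonormal basis of $\HH$, and put $z_j=t_j/t_0$. After reordering the basis, the set
$$
Y_0=\{t_0\neq0,\ dz_1\wedge\dots\wedge dz_k\neq0\}
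$$
is the complement of a proper analytic subset of $Y$. The map $z=(z_1,\dots,z_k)$ makes $Y_0$ a Riemann domain over $\C^k$. Since the points of $Y_0$ are germs, they are separated by the functions $z_j$ and their derivatives with respect to $z$. Hence $Y_0$ is an open subset of its envelope of holomorphy $\widehat Y$, which is a Stein Riemann domain \cite[Section 5.4]{hormander}.

Restriction $\mathcal O(\widehat Y)\to\mathcal O(Y_0)$ is an isomorphism of Fr\'echet spaces. So for each compact $\widehat K\subset\widehat Y$ there is a compact $K\subset Y_0$ with $\sup_{\widehat K}|f|\leq C\sup_K|f|$ for all holomorphic $f$. Applying this to the finite combinations $\sum a_jz_j$ with $\sum|a_j|^2\leq1$, we find that $\sum|z_j|^2$ converges locally uniformly on $\widehat Y$. Thus
$$
\varphi=\log\Big(1+\sum_{j\geq1}|z_j|^2\Big)
$$
is smooth and strictly plurisubharmonic on $\widehat Y$.

Fix $y\in Y_0$ and a cut-off function $\chi$ in a small coordinate ball, equal to $1$ near $y$. Put $dz=dz_1\wedge\dots\wedge dz_k$ and $\varphi'=\varphi+k\log|z-z(y)|^2$. The $L^2$ existence theorem for $(k,1)$-forms on Stein manifolds \cite{demailly} gives a $(k,0)$-form $w$ with
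$$
\delbar w=\delbar\chi\wedge dz\,,\qquad \int_{\widehat Y}|w|^2e^{-\varphi'}<\infty\,.
$$
The form $w$ is holomorphic near $y$, and it vanishes at $y$ because $e^{-\varphi'}$ is not integrable there. Hence $u\,dz=\chi\,dz-w$ is holomorphic and non-zero. Since $|z-z(y)|^2\leq Ce^\varphi$, we obtain
\begin{equation}\label{norm}
\int_{Y_0}|u|^2e^{-m\varphi}\,dV<\infty\,,
\end{equation}
where $dV$ is the pull-back of the Lebesgue measure by $z$. This says that $\sigma=u\,dz\otimes t_0^m$ is square integrable on $Y_0$. It therefore extends holomorphically to $Y$.

Now take a closed coordinate polydisc in $\tX$, near which $L$ is trivialized, and write $q^*\sigma=\sum_{|I|=k}a_I\,dx^I$. Let $J_I$ be the Jacobian of $z\circ q$ with respect to the variables $x^I$. Since $\|t\|$ is bounded on the polydisc,
$$
|a_I|^2=\|t\|^{2m}\,\big(|u|^2e^{-m\varphi}\big)\circ q\;|J_I|^2\leq C\,\big(|u|^2e^{-m\varphi}\big)\circ q\;|J_I|^2\,.
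$$
Consider a slice on which the other $n-k$ variables are fixed. The points of the slice with $J_I\neq0$ lying over a given point of $Y_0$ are isolated solutions of a system
$$
t_j(x)=c_jt_0(x)\,,\qquad j=1,\dots,k\,.
$$
Regard each $c_j$ as a point of $\mathbb P^1$. These systems then form a compact semianalytic family, so the number of their isolated solutions is bounded independently of $c$ and of the slice \cite[Section 3]{BM}. By the change of variables formula and \eqref{norm}, the integrals of $|a_I|^2$ on the slices are uniformly bounded. Thus $a_I$ is square integrable, and it extends across the analytic set $\tX\setminus\tX^\circ$.
\end{proof}

\begin{prop}\label{poincare}
Assume that $R\subset Z_c(\Gamma)$ and $k\geq1$. There are $Q$-invariant meromorphic functions $f_1,\dots,f_k$ on $Y$, with $df_1\wedge\dots\wedge df_k\not\equiv0$, whose pull-backs extend meromorphically to $X$. These pull-backs have the form $P_j/P_0$, where $P_0,\dots,P_k$ are holomorphic sections on $X$ of $(\Omega^k)^{\otimes l}\otimes L^b$ for some $l,b>0$.
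\end{prop}

\begin{proof}
The group $Q$ acts on $K_Y$ and on $\iota^*\mathcal O(1)$, preserving their metrics. Its action on $Y$ is proper, so the mean value inequality gives
\begin{equation}\label{sum}
\sum_{\gamma\in Q}\sup_K|\gamma^*\sigma|^2<\infty
\end{equation}
for every compact $K\subset Y$.

For $\gamma\neq1$, the analytic set $\{y:\iota(\gamma y)=\iota(y)\}$ is not all of $Y$, since otherwise $\gamma$ would fix every germ. Choose $y_0$ outside all these sets, with $\sigma(y_0)\neq0$. Let $\ell_0$ be the linear form given by the inner product with a unit vector on $\iota(y_0)$. As a section of $\iota^*\mathcal O(1)$ it satisfies
$$
|\ell_0|\leq1\,,\qquad |\ell_0(y_0)|=1\,,\qquad |\ell_0(\gamma y_0)|<1\ \text{ for }\gamma\neq1\,.
$$
By \eqref{sum}, only finitely many $\gamma$ have $|\sigma(\gamma y_0)|\geq\frac12|\sigma(y_0)|$. So for large $a$ the section $\rho=\sigma\ell_0^a$ satisfies $|\rho(\gamma y_0)|\leq\frac12|\rho(y_0)|$ for all $\gamma\neq1$. Using \eqref{sum} again, we find a neighbourhood $U$ of $y_0$ on which $|\gamma^*\rho|\leq\frac23|\rho|$ for all $\gamma\neq1$.

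Choose linear forms $\ell_1,\dots,\ell_k$ such that the ratios $\ell_j/\ell_0$ are local coordinates at $y_0$. For $l\geq2$, the Poincar\'e series
$$
P_j=\sum_{\gamma\in Q}\gamma^*(\rho^l\ell_j)\,,\qquad j=0,\dots,k,
$$
converge locally uniformly by \eqref{sum}, and they are $Q$-invariant. As $l\to\infty$, the sections $P_j/\rho^l$ converge to $\ell_j$ uniformly near $y_0$. Hence for large $l$ the functions $f_j=P_j/P_0$ have independent differentials at $y_0$.

By Lemma \ref{L2}, the pull-back of each term of $P_j$ extends holomorphically to $\tX$. The series converges locally uniformly off an analytic subset, hence everywhere by the maximum principle. The sums are $\Gamma$-invariant and descend to $X$. They are pointwise proportional, because they come from a line bundle on $Y$. So their ratios are meromorphic functions on $X$.
\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorem $\ref{main}$]
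If $k=0$, then $Y$ is a point and $\Gamma=N=R$, so we take $W$ to be a point. Assume $k\geq1$.

The functions of Proposition \ref{poincare} define a dominant meromorphic map $X\dashrightarrow(\mathbb P^1)^k$. We resolve it, take the Stein factorization, and resolve the singularities of the base and of the source. This gives a smooth modification $X'\to X$ and a surjective holomorphic map $g\colon X'\to W$ with connected fibres, where $W$ is a projective manifold of dimension $k$. We identify $\pi_1(X')$ with $\Gamma$.

Let $W^\circ\subset W$ be the Zariski open set of regular values of $g$, over which $g$ is a smooth fibre bundle. Let $F$ be a general fibre. The map $\pi_1(g^{-1}W^\circ)\to\Gamma$ is onto, so the image $\Gamma_F$ of $\pi_1(F)$ is normal in $\Gamma$.

Consider the Zariski open subset of $\tX^\circ/\Gamma$ on which the $f_j$ are holomorphic with independent differentials and $X'\to X$ is an isomorphism. It meets $F$ in a connected Zariski open set $F^\circ$, and $\pi_1(F^\circ)\to\pi_1(F)$ is onto. The $f_j$ are constant on $F^\circ$ and are local coordinates at the corresponding points of $Y$. Hence $q$ is locally constant on the preimage of $F^\circ$ in $\tX$, and $\Gamma_F$ fixes a point of $Y$. By Proposition \ref{holonomy}, its image in $Q$ is a finite normal subgroup. This image is trivial, because $R$ is the amenable radical. Thus $\Gamma_F\subset R$.

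In particular, $\Gamma\to Q$ induces a homomorphism $\pi_1(W^\circ)\to Q$. The kernel of $\pi_1(W^\circ)\to\pi_1(W)$ is normally generated by the meridians of the divisorial components $E$ of $W\setminus W^\circ$. Some component of $g^{-1}(E)$ dominates $E$. The boundary of a small disc transverse to it at a general point is contractible in $X'$, and it maps to a positive power of the meridian of $E$. So each meridian has finite order in $Q$. If $Q$ is torsion-free, the meridians map to $1$, and $\Gamma\to Q$ factors through $\pi_1(W)$. The map $\Gamma\to\pi_1(W)$ is onto, since $g$ has connected fibres, and its kernel then lies in the nilpotent group $R$.
\end{proof}

\begin{rem}{\rm
The first assertion of Proposition \ref{holonomy} needs no assumption on $R$. Under the Novikov hypothesis alone, $X$ carries a holomorphic foliation which is transversally K\"ahler off an analytic subset, with $G^0$ solvable. The fundamental group of each leaf fixes a line in $\HH$, so it has amenable image in $\Gamma$. The foliation has positive codimension whenever $\Gamma$ is not amenable.}
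\end{rem}

\section{Proof of Theorem \ref{main2}}

Assume that $R$ is trivial. The group $\Gamma$ is torsion-free, because $X$ is a closed aspherical manifold. By Theorem \ref{main}, $g$ induces an isomorphism $\Gamma\to\pi_1(W)$. Since $X$ is a $K(\Gamma,1)$, the modification $X'\to X$ is homotopic to a map which factors through $W$. It has degree one, so $H_{2n}(W)\neq0$ and $k=n$.

Therefore $X$ is Moishezon. A pluriclosed manifold bimeromorphic to a K\"ahler manifold is K\"ahler \cite{chiose}, so $X$ is projective.

By Proposition \ref{poincare}, the line bundle $K_X^l\otimes L^b$ is big. By Corollary \ref{line}, it is a subsheaf of a tensor power of $\Omega^1_X$. Campana and P\u aun \cite[Section 7]{CP} proved that a projective manifold with a big line subsheaf of a tensor power of its cotangent bundle is of general type. Hence $K_X$ is big.

Write $K_X\sim_{\mathbb Q}H+E$, with $H$ ample and $E$ effective. An aspherical K\"ahler manifold contains no rational curve. For small rational $\varepsilon>0$ the pair $(X,\varepsilon E)$ is klt, so $K_X+\varepsilon E$ is nef by the cone theorem \cite{KM}. Then
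$$
(1+\varepsilon)K_X\sim_{\mathbb Q}(K_X+\varepsilon E)+\varepsilon H
$$
is ample, and Theorem \ref{main2} follows.

\begin{proof}[Proof of Corollary $\ref{maincor}$]
Let $M$ be a closed nonpositively curved manifold. Amenable subgroups of $\pi_1(M)$ are finitely generated and virtually abelian \cite{BS}. The rank of the maximal abelian normal subgroup of $\pi_1(M)$ is the dimension of the Euclidean de Rham factor \cite{eberlein2}. So, when there is no such factor, the amenable radical of $\pi_1(M)$ is trivial. Theorem \ref{main2} then gives (1).

For (2), let $E\to M$ be the iterated circle bundle. The group $\Gamma=\pi_1(E)$ is obtained from $\pi_1(M)$ by finitely many central extensions by $\mathbb Z$. Hence it is exact, $R\subset Z_c(\Gamma)$ for some $c$, and $\Gamma/R=\pi_1(M)$ is torsion-free. By Theorem \ref{main}, the composition
$$
X'\to X\simeq E\to M
$$
is homotopic to $h\circ g$ for some map $h\colon W\to M$. By the Eells--Sampson theorem we may take $h$ harmonic.

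If $h$ were not surjective, the homotopy lifting property would deform the map $X'\to E$ to a non-surjective one. This is impossible, as its degree is $\pm1$. By Sard's theorem, $dh$ is therefore onto at some point, and in particular $2\dim_\C W\geq\dim_{\mathbb R}M$.

Carlson and Toledo \cite[Section 3]{CT} proved that if a harmonic map from a compact K\"ahler manifold to a locally symmetric space of non-compact type is a submersion at some point, then the target is locally Hermitian symmetric. This proves (2).

Finally, a closed locally symmetric space of nonpositive curvature has a finite cover diffeomorphic to $T^a\times M$, where $M$ is covered by the non-Euclidean factor \cite{eberlein1,eberlein2}. If some finite cover is pluriclosed, we may assume that this one is. Then $M$ is locally Hermitian symmetric by (2), and $a$ is even because the total dimension is even. Conversely, if the universal cover is Hermitian symmetric, a finite cover of $T^a\times M$ is K\"ahler.
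\end{proof}

\begin{example}{\rm
Let $M$ be a closed real hyperbolic manifold of dimension at least $3$. By Corollary \ref{maincor}, no product of $M$ with a nilmanifold and no principal torus bundle over $M$ admits a pluriclosed structure. On the other hand, the product of a compact ball quotient with any of the non-toral nilmanifolds of \cite{FTV} is pluriclosed and not K\"ahler, and it satisfies the assumptions of Theorem \ref{main}. So the fibres in that theorem cannot be dispensed with.}
\end{example}

\begin{rem}\label{final}{\rm
Two cases are left open. When $\Gamma$ is nilpotent, Proposition \ref{section} only produces a non-zero holomorphic form on $X$. We do not know whether $\Gamma$ must then be at most $2$-step, as it is in the invariant setting.

When $R$ is not contained in a term of the upper central series, our argument does not exclude $G^0\neq1$. Transverse structures of this kind do exist. An Inoue surface $S_M$ is pluriclosed, and its fundamental group acts on the transversal upper half-plane with closure $\mathbb R\rtimes\mathbb Z$.}
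\end{rem}

\end{document}
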